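\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tK}{\tilde{K}}

\title{$R$-equivalence on Cubic Surfaces with All-Eckardt Reduction:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a cubic surface with good reduction over a $2$-adic field, and suppose that every rational point of the reduction is an Eckardt point. Kanevsky, Salazar and Harvey (2026) showed that the loop of $R$-equivalence classes on $V$ is killed by $2$. We give a short proof. Points with the same reduction are compared by dividing by $3$ on a plane section. Points with different reductions are compared along one explicit tangent line over the unramified quadratic extension. The proof needs no tower of extensions and none of Swinnerton-Dyer's theorems on universal equivalence.

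A separate argument then shows that $R$-equivalence is in fact trivial on all these surfaces.
\end{abstract}

\section{Introduction}

Two $k$-points of a projective variety $V$ are \textit{$R$-equivalent} if one can pass from one to the other in finitely many steps, each going from $f(0)$ to $f(\infty)$ for some $k$-morphism $f:\PP^1\to V$. When $V$ is a smooth cubic surface, Manin \cite{Man} used chords and tangents to make the set of classes $V(k)/R$ into a commutative Moufang loop (CML).

Suppose that $k$ is a $\mathfrak p$-adic field with residue field $\tk$, and that $V$ has \textit{good reduction}: it is given by an integral cubic form whose reduction defines a smooth surface $\tV$. Swinnerton-Dyer \cite[Thm.~2]{SD} proved that there is only one class, apart from three possible exceptions. In the third, $\tk$ has characteristic $2$ and every point of $\tV(\tk)$ is an \textit{Eckardt point}, meaning that its tangent plane cuts out three lines through it over the algebraic closure. The best-known example is Manin's surface
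\begin{equation}\label{eq:manin}
X^3+Y^3+Z^3+\zeta_3T^3=0\quad\text{over }\Q_2(\zeta_3).
\end{equation}

\subsection{Main Results}

Our purpose is to simplify the proof of the main theorem of Kanevsky, Salazar and Harvey.

\begin{maintheorem}[\cite{KSH}]\label{thm:A}
Let $k$ be a finite extension of $\Q_2$ and $V$ a smooth cubic surface over $k$ with good reduction. Assume that $\tV(\tk)$ is non-empty and consists of Eckardt points. Then the CML $V(k)/R$ is trivial or has exponent $2$.
\end{maintheorem}

The proof in \cite{KSH} climbs a tower of quadratic extensions until point counts supply enough points in general position. It then spreads a theorem of Kanevsky on Eckardt points over the whole surface and constructs a bijection between classes on $V$ and on $\tV$. It also uses Swinnerton-Dyer's theorem over finite fields, his theorem over local fields, and his list of all-Eckardt surfaces.

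The proof in Section~\ref{sec:A} uses none of these. It keeps Manin's formalism of classes and his norm map. Its other inputs are Hensel's lemma, the group law on a plane cubic, and the existence of a rational point on a smooth plane cubic over a finite field. The key is Lemma~\ref{lem:two}: if $\tV$ has no rational line, then any two distinct rational points lie on chords $a\bar a$ and $b\bar b$ joining conjugate quadratic points, with $b$ in the tangent plane at $a$.

The same equations give a stronger conclusion, which we prove afterwards in Section~\ref{sec:B}.

\begin{maintheorem}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, all points of $V(k)$ are $R$-equivalent.
\end{maintheorem}

In \cite{KSH} this is obtained in two situations. In the first, which includes \eqref{eq:manin}, $\tV$ has several rational points and no rational line, and $V(k)$ contains an Eckardt point. The second is an explicit family over $\Q_2$ whose reduction has one rational point. We do not revisit their computation of universal equivalence for that family.

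\subsection{Timeline of Prior Work}

The list below records the ideas we borrow. Our account of \cite{SD,Kan82,Kan84} follows \cite{KSH}.

\begin{itemize}
\item \textbf{1972:} Manin's book \cite{Man} develops the composition of classes and the norm map. It also treats surfaces containing a line \cite[Prop.~13.7]{Man}, a case whose short proof we repeat.
\item \textbf{1981:} Swinnerton-Dyer \cite[\S\S5, 8]{SD} lists the all-Eckardt reductions and settles $R$-equivalence over the residue field. The equations in Lemma~\ref{lem:two} rederive part of his list.
\item \textbf{1982, 1984:} Kanevsky bounds the classes above an Eckardt point under a general position hypothesis \cite[Prop.~2.4]{Kan82}. Lemma~\ref{lem:disc} is a version without that hypothesis, based on the standard $3$-divisibility of the kernel of reduction on a $2$-adic cubic curve. In \cite{Kan84} he proposes attacking \eqref{eq:manin} by quadratic extensions.
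\item \textbf{2002--2013:} Koll\'ar \cite{Kol02}, extending Segre and Manin, parametrizes cubics by chords between two tangent sections. Descent along conjugate chords is used by Koll\'ar \cite{Kol02,Kol07} and Tian \cite[\S2]{Tian}. Section~\ref{sec:B} uses both devices.
\item \textbf{2003:} Koll\'ar and Szab\'o \cite{KS} prove that $R$-equivalence is trivial for varieties with smooth, projective, separably rationally connected reduction over a large enough residue field. Theorem~\ref{thm:A} can be deduced from this by applying Lemma~\ref{lem:rules}(c) along an unramified tower. That route leaves the work to their theorem, which rests on a Lefschetz-type theorem, the smoothing of combs and the Lang--Weil estimates. We do not use it.
\item \textbf{2026:} Kanevsky, Salazar and Harvey \cite{KSH} carry out the plan of \cite{Kan84} and prove Theorem~\ref{thm:A}. They also apply the norm map to the $2$-part of the loop in their one-point example.
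\end{itemize}

\section{Background}

In the first two subsections, $V$ is a smooth cubic surface over a field $k$ of characteristic $0$, with $V(k)\neq\emptyset$. We write $T_P$ for the tangent plane at $P$ and $[P]$ for the $R$-equivalence class of $P$.

\subsection{Algebraic Structures on Cubic Surfaces}

A triple $P_1,P_2,P_3\in V(k)$ is \textit{collinear} if some $k$-line either cuts out the cycle $P_1+P_2+P_3$, or lies in $V$ and contains the three points. If $P_1\ne P_2$ and the line $P_1P_2$ is not in $V$, we write $P_3=P_1\circ P_2$. An equivalence relation is \textit{admissible} if the classes of two members of a collinear triple determine the class of the third.

\begin{proposition}[{\cite[\S13 and Thm.~14.3]{Man}}]
$R$-equivalence on $V(k)$ is admissible, and each class is Zariski dense.
\end{proposition}

Manin's unirationality hypothesis holds here by \cite[Thm.~1]{Kol02}. So $\circ$ is a commutative operation on classes, with $X\circ(X\circ Y)=Y$. The CML has product $XY=[O]\circ(X\circ Y)$ and identity $[O]$, for a chosen point $O$.

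Put $\delta X=X\circ X$. We need two of Manin's identities:
\begin{equation}\label{eq:delta}
\delta(X\circ Y)=\delta X\circ\delta Y,\qquad \delta\delta X=\delta X.
\end{equation}
The first follows from the group law on a smooth plane section through general points of $X$ and $Y$. For the second, take $P\in X$ on none of the $27$ lines. Then $V\cap T_P$ is an irreducible rational cubic. Its $k$-points other than $P$ all lie in $\delta X$, and they include a collinear triple.

\begin{definition}
Write $P\approx Q$ if $\delta[P]=\delta[Q]$.
\end{definition}

Since $X^2=[O]\circ\delta X$ and $[O]=[O]\circ\delta[O]$, \textit{Theorem~\ref{thm:A} says exactly that $P\approx Q$ for all $P,Q\in V(k)$.}

\subsection{Results under Field Extensions}

Let $K/k$ be a quadratic extension, with conjugation $A\mapsto\bar A$, and let $i:V(k)/R\to V(K)/R$ be the natural map.

\begin{proposition}[Norm map, {\cite[\S15.1]{Man}}]
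There is a map $N:V(K)/R\to V(k)/R$ with $N(iX)=\delta X$ for all $X$. It satisfies $N[A]=[A\circ\bar A]$ whenever $A\neq\bar A$ and the line $A\bar A$ meets $V$ in exactly three points.
\end{proposition}

\begin{lemma}\label{lem:rules}
\textup{(a)} The relation $\approx$ is admissible.
\textup{(b)} If $Q\in V(k)\cap T_P$, then $P\approx Q$.
\textup{(c)} If $P,Q\in V(k)$ and $P\approx Q$ over $K$, then $P\approx Q$ over $k$.
\end{lemma}

\begin{proof}
Part (a) is the first identity in \eqref{eq:delta}. Part (b) follows from the second, as $Q=P$ or $[Q]=\delta[P]$. For (c), apply $N$ to $i\delta[P]=i\delta[Q]$ and use the second identity again.
\end{proof}

\subsection{Lifting Results}\label{sec:lift}

From now on $V=\{F=0\}$ is as in Theorem~\ref{thm:A}, and $K$ is the \textit{unramified} quadratic extension of $k$, with residue field $\tK$. Lower-case letters denote points of $\tV$. Such points lift to $V$ by Hensel's lemma. If a line reduces to a line not contained in $\tV$, then its intersection cycle with $V$ reduces to the intersection cycle with $\tV$.

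Lines on $\tV$ also lift, over $k$ or $K$, by the following standard argument. If the line is $z=t=0$, then $\tF\equiv zQ_1(x,y)+tQ_2(x,y)$ modulo $(z,t)^2$, and smoothness makes $Q_1,Q_2$ coprime. The condition that a line $z=\ell_1(x,y)$, $t=\ell_2(x,y)$ lie on $V$ consists of four equations in four unknowns. Their reduced Jacobian at $0$ is the bijection $(\ell_1,\ell_2)\mapsto\ell_1Q_1+\ell_2Q_2$, so Hensel's lemma applies.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We begin with three lemmas, in which \textit{$\tV$ is assumed to contain no $\tk$-line}. The tangent section at a rational point $p$ is a union of lines through $p$, so a second rational point on it would give a $\tk$-line. Hence
\begin{equation}\label{eq:star}
\tV(\tk)\cap T_p=\{p\}\qquad\text{for every }p\in\tV(\tk).\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:disc}
If $P,Q\in V(k)$ have the same reduction $p$, then $P\approx Q$.
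\end{lemma}

\begin{proof}
Choose a $k$-plane through $P$ and $Q$ whose reduction is not $T_p$. It cuts out a plane cubic $E$ over $\mathcal O_k$. The special fibre has no linear factor over $\tk$ and is smooth at the rational point $p$, so it is geometrically integral. The generic fibre is then geometrically integral too. Therefore the smooth locus of $E$ is a group scheme with origin $P$ under the usual law $S+S'=P\circ(S\circ S')$, where $S\circ S$ is formed with the tangent to $E$ \cite[II.2]{DR}.

As $3$ is a unit, multiplication by $3$ is \'etale. Since $Q$ reduces to the origin, Hensel's lemma gives a point $S$ with $3S=Q$. By Lemma~\ref{lem:rules}(a,b), we have $2S=P\circ(S\circ S)\approx P\circ S$, and so
\[
Q=P\circ(S\circ 2S)\approx P\circ\bigl(S\circ(P\circ S)\bigr)=P\circ P\approx P.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:one}
Let $p\in\tV(\tk)$, and take coordinates $(x:y:z:t)$ with $p=(1:0:0:0)$ and $T_p=\{y=0\}$. After rescaling $x$, the surface $\tV$ has an equation $x^2y+xy^2=G(y,z,t)$.
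\end{lemma}

\begin{proof}
As $p$ is an Eckardt point, $\tF|_{y=0}$ does not involve $x$. So up to a scalar, $\tF=x^2y+xy\,\ell(y,z,t)+G(y,z,t)$ with $\ell$ linear, and $\partial\tF/\partial x=y\ell$. If $\ell(1,z,t)=0$ for some $z,t\in\tk$, then $p$ lies in the tangent plane at the rational point $(\sqrt{G(1,z,t)}:1:z:t)$, contrary to \eqref{eq:star}. Hence $\ell=cy$ with $c\neq0$. Replace $x$ by $cx$ and divide by $c^2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p,q\in\tV(\tk)$ be distinct. There are $a,b\in\tV(\tK)\setminus\tV(\tk)$ with
\[
a\circ\bar a=p,\qquad b\circ\bar b=q,\qquad b\in T_a.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The equation.}
By \eqref{eq:star}, we can take $p=(1:0:0:0)$, $q=(0:1:0:0)$, $T_p=\{y=0\}$ and $T_q=\{x=0\}$. Apply Lemma~\ref{lem:one}. As $q$ is an Eckardt point, $G$ does not involve $y$, so
\[
\tV:\quad x^2y+xy^2=C(w),\qquad w=(z,t).
\]
The tangent plane at $(x_0:1:w_0)$ is $x+x_0^2y+\nabla C(w_0)\cdot w=0$. The binary cubic $C$ is irreducible, since a rational root would give a second rational point in $T_p$. It takes every value $c\in\tk^\times$, because the smooth plane cubic $C(w)=cs^3$ has a rational point, necessarily with $s\ne0$.

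\smallskip\noindent\textbf{Step 2: The residue field and the form $C$.}
Given $x_0\in\tk$, put $c=x_0^2+x_0$ and choose $w_0\in\tk^2$ with $C(w_0)=c$. The point $(x_0^4:1:cw_0)$ lies on $\tV$, since $x_0^8+x_0^4=c^4=C(cw_0)$. It lies in the tangent plane at $(x_0:1:w_0)$ by Euler's identity, since $x_0^4+x_0^2+3c^2=0$. So \eqref{eq:star} gives $x_0^4=x_0$, and $\tk\subseteq\FF_4$.

Choose the coordinates $z,t$ so that $C(0,1)=1$, and complete the cube:
\[
C=t^3+\beta z^2t+\gamma z^3,\qquad\gamma\ne0.
\]
If $\gamma\neq1$, then $\tk=\FF_4$ and $\gamma^2+\gamma+1=0$. In that case $\beta=0$. Otherwise $\beta z^2=1+\gamma$ would have a solution $z\in\FF_4^\times$, and $z^3=1$ would give $C(z,1)=0$.

\smallskip\noindent\textbf{Step 3: The points.}
Take $\alpha\in\tK$ with $\alpha^2+\alpha=\gamma$, and define $a,b$ by the following table.
\[
\begin{array}{c|c|c|c}
 & a & b & T_a\\ \hline
\gamma=1 & (\alpha:1:0:1) & (1:\alpha^2+1:1:0) & x+\alpha^2y+t=0\\
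\gamma\ne1 & (\alpha:1:1:0) & (1:\alpha^2+1:1:1) & x+\alpha^2y+\gamma z=0
\end{array}
\]
Note that $\alpha^4+\alpha^2=\gamma^2$. In each row, both sides of the equation of $\tV$ equal $\gamma$ at $a$ and $\gamma^2$ at $b$. The equation of $T_a$ evaluates at $b$ to $1+\gamma^2=0$ in the first row, and to $1+\gamma^2+\gamma=0$ in the second.

Thus $a\ne b$ are points of $\tV$ with $b\in T_a$. By \eqref{eq:star}, $\alpha\notin\tk$, so $\bar\alpha=\alpha+1$. As vectors, $a+\bar a=p$ and $b+\bar b=q$. The lines $a\bar a$ and $b\bar b$ are defined over $\tk$, so they are not in $\tV$. Hence $a\circ\bar a=p$ and $b\circ\bar b=q$.
\end{proof}

We now drop the assumption on lines and prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $P,Q\in V(k)$ have reductions $p,q$. We must show that $P\approx Q$.

Suppose that $\tV$ contains a $\tK$-line, and lift it to a $K$-line $L\subset V$. The planes $T_P$ and $T_Q$ each contain a point of $L(K)$, and these two points are $R$-equivalent over $K$. So $P\approx Q$ by Lemma~\ref{lem:rules}(b,c).

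Otherwise the three lemmas apply. If $p=q$, use Lemma~\ref{lem:disc}. If $p\neq q$, take $a,b$ from Lemma~\ref{lem:two}. Lift $a$ to $A\in V(K)$, and lift the line $ab\subset T_a$ to a $K$-line through $A$ in $T_A$. This line cuts out $2A+B$, where $B\in V(K)$ reduces to $b$. By Lemma~\ref{lem:rules}(b), $A\approx B$ and $\bar A\approx\bar B$ over $K$. By Lemma~\ref{lem:rules}(a,c), the $k$-points $A\circ\bar A$ and $B\circ\bar B$ are then related by $\approx$ over $k$. They reduce to $p$ and $q$, so Lemma~\ref{lem:disc} gives
\[
P\approx A\circ\bar A\approx B\circ\bar B\approx Q.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

This section is not needed for Theorem~\ref{thm:A}. It uses two further standard facts.
\begin{itemize}
\item A smooth cubic surface containing two skew lines defined over the ground field is rational. In characteristic $0$ it therefore has one $R$-equivalence class, because the set of classes is a birational invariant of smooth projective varieties \cite[Prop.~10]{CTS}.
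\item A smooth cubic surface over a field with $n$ elements has at least $(n-1)^2$ rational points \cite[\S27 and \S31, Table~1]{Man}.
\end{itemize}

\begin{lemma}\label{lem:norm}
Suppose that $p=b\circ\bar b$ with $b\in\tV(\tK)\setminus\tV(\tk)$. Then each $P\in V(k)$ above $p$ equals $B\circ\bar B$ for some $B\in V(K)$ above $b$, and $[P]=N[B]$.
\end{lemma}

\begin{proof}
Lift the line $b\bar b$ to a $k$-line through $P$. By Hensel's lemma, the three simple intersection points $p,b,\bar b$ lift to $P,B,\bar B$.
\end{proof}

\subsection{Reductions with a Rational Line}

Suppose that $\tV$ contains a $\tk$-line, and let $p\in\tV(\tk)$. That line has a rational point in $T_p$. Since $p$ is an Eckardt point, it follows that some $\tk$-line $\ell\subset\tV$ passes through $p$.

Take two more rational points $p_1,p_2\in\ell$. Plane sections of a smooth cubic surface are reduced, so $T_{p_j}$ cuts out three distinct lines $\ell,m_j,m_j'$ through $p_j$, all defined over $\tK$. The two planes are distinct and meet in $\ell$, so $m_1$ and $m_2$ are skew. Their lifts are skew too, and hence $V(K)/R$ is trivial.

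If $m_1$ and $m_2$ are both defined over $\tk$, then $V(k)/R$ is trivial for the same reason. Otherwise, say $m_1'=\bar m_1$. A $\tk$-line through $p$ in $T_{p_1}$, other than $\ell$, meets $m_1$ and $m_1'$ in distinct conjugate points. So we may assume that Lemma~\ref{lem:norm} applies to every $p$. Then $N$ is surjective, and $V(k)/R$ is trivial.

\subsection{Finishing the Proof of Theorem \ref{thm:B}}

Now suppose that $\tV$ has no $\tk$-line, and fix $p\in\tV(\tk)$. By Lemma~\ref{lem:one}, the chart $y=1$ of $\tV$ has the form
\[
x^2+x=g(u),\qquad u=(z,t).
\]
Here $p\circ(x,u)=(x+1,u)$, and the tangent plane at $(x',u')$ is $x+x'=\nabla g(u')\cdot(u+u')$.

\begin{lemma}\label{lem:three}
For a suitable choice of these coordinates, there are $u_0,u_1,u_2\in\tk^2$ such that:
\begin{enumerate}
\item[\textup{(i)}] $x^2+x=g(u_0)$ has no root in $\tk$;
\item[\textup{(ii)}] $\lambda_j=\nabla g(u_j)\cdot(u_0+u_j)$ satisfies $\lambda_j^2+\lambda_j=g(u_0)+g(u_j)$ for $j=1,2$;
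\item[\textup{(iii)}] the vectors $\nabla g(u_0)+\nabla g(u_j)$, for $j=1,2$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\tk=\FF_2$. If $g$ vanished at distinct $u,u'\in\FF_2^2$, the tangent plane at $(0,u')$ would contain one of the rational points $(0,u)$, $(1,u)$, contrary to \eqref{eq:star}. So $g=1$ at three distinct points $u_0,u_1,u_2$, and (i) and (ii) hold.

The cubic part of $g$ is irreducible by \eqref{eq:star}, so it is $z^3+z^2t+t^3$ up to exchanging $z$ and $t$. Let $\epsilon$ be the coefficient of $zt$ in $g$. As a function on $\FF_2^2$,
\[
\nabla g=\bigl(z+\epsilon t,\ (1+\epsilon)z+t\bigr)+\text{constant}.
\]
The linear part has determinant $1$. So the vectors in (iii) are distinct and non-zero, which over $\FF_2$ makes them independent.

If $\tk\ne\FF_2$, then $\tV$ has a second rational point, and we use the coordinates from the proof of Lemma~\ref{lem:two}. There $\tk=\FF_4$, and $\alpha\notin\tk$ forces $\gamma\neq1$. So $g=\gamma z^3+t^3$ with $\gamma^2+\gamma=1$. Take
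\[
u_0=(1,0),\qquad u_1=(\gamma,1),\qquad u_2=(\gamma,\gamma).
\]
The values of $g$ are $\gamma$, $\gamma+1$, $\gamma+1$, and the gradients are $(\gamma,0)$, $(1,1)$, $(1,\gamma^2)$. Thus (i) holds, $\lambda_1=\lambda_2=\gamma$ gives (ii), and the vectors in (iii) are $(\gamma^2,1)$ and $(\gamma^2,\gamma^2)$.
\end{proof}

Let $x_0\in\tK$ be a root of the equation in (i), and put $b=(x_0,u_0)$. Then $b\circ\bar b=p$.

\begin{lemma}\label{lem:K}
All points of $V(K)$ above $p$ are $R$-equivalent over $K$.
\end{lemma}

\begin{proof}
By (ii), the points $(x_0+\lambda_1,u_1)$ and $(x_0+1+\lambda_2,u_2)$ lie on $\tV$. Fix lifts $A_1,A_2\in V(K)$ of them. Given $P\in V(K)$ above $p$, we seek $B\in V(K)$ above $b$ with
\[
B\in T_{A_1},\qquad P\circ B\in T_{A_2}.
\]
Since $P\circ B=(\nabla F(B)\cdot P)P-(\nabla F(P)\cdot B)B$, these are two polynomial equations in $B$ with integral coefficients. They reduce to
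\[
x+x_0+\nabla g(u_j)\cdot(u+u_0)=0\qquad(j=1,2).
\]
Together with the equation of $\tV$, we have three equations vanishing at $b$, with gradients $(1,\nabla g(u_j))$ for $j=0,1,2$. These are independent by (iii), so Hensel's lemma gives $B$.

As $u_0\neq u_1,u_2$, we have $B\ne A_1$ and $P\circ B\ne A_2$. Therefore $[P]=[B]\circ[P\circ B]=\delta[A_1]\circ\delta[A_2]$, which does not depend on $P$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
Let $P\in V(k)$ lie above $p$. A $k$-line tangent at $P$ cuts out $2P+P'$, and $P'$ also lies above $p$ by \eqref{eq:star}. Using Lemma~\ref{lem:norm}, write $P=B\circ\bar B$ and $P'=B'\circ\bar B'$ with $B,B'$ above $b$.

Both $B\circ\bar B$ and $B'\circ\bar B$ lie above $p$, so they have the same class over $K$ by Lemma~\ref{lem:K}. Composing with $[\bar B]$ gives $[B]=[B']$. Hence, over $k$,
\[
[P]=N[B]=N[B']=[P']=\delta[P].
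\]
This holds for every $p$ and every $P$ above it, and $\delta$ is constant by Theorem~\ref{thm:A}.
\end{proof}

\section{Disclosure of Artificial Intelligence (AI) Use}

This note, including its proofs, was produced by an AI model. The finite-field calculations it relies on all appear in the text. No computer algebra system or proof assistant was used.

\end{document}
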